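# Absolute parallelisms for CR manifolds without uniformity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezhov, Isaev and Schmalz reduced elliptic and hyperbolic CR structures of CR dimension and codimension two to absolute parallelisms. We prove such a reduction for all finitely nondegenerate CR manifolds of finite type, given a bound on the order of nondegeneracy. The dimension and codimension are arbitrary, and the Levi form may change its type and rank from point to point. For Levi-nondegenerate manifolds of CR dimension and codimension two, including those that pass from elliptic to hyperbolic through parabolic points, we construct a parallelism in the least possible dimension, 17. We also show that parallelisms cannot in general be replaced by Cartan connections modelled on the quadric, even on homogeneous manifolds.

## 1. Introduction

### 1.1. Definitions

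CR manifolds are smooth, integrable and oriented, but not necessarily embeddable. An *isomorphism* is an orientation-preserving CR diffeomorphism. An *$(n,d)$-manifold* has CR dimension $n\ge1$ and CR codimension $d\ge1$.

A CR manifold $M$ has *finite type* at $p$ if the iterated brackets of sections of $T^{1,0}\oplus T^{0,1}$ span $\mathbb CT_pM$. The least length needed is the *type*.

It is *$\ell$-nondegenerate* at $p$ if the Lie derivatives $\mathcal L_{L_1}\cdots\mathcal L_{L_j}\vartheta$, $0\le j\le\ell$, span the annihilator of $T^{1,0}_p$. Here the $L_i$ are $(1,0)$ fields and $\vartheta$ is a 1-form annihilating $T^cM$. We do not require $\ell$ to be minimal. Levi-nondegenerate means 1-nondegenerate and of type 2.

A *reduction to parallelisms* of a class of CR manifolds assigns to each member $M$ a surjective submersion $\pi:P\to M$ with connected fibres and an absolute parallelism $\omega$ on $P$, with values in a fixed vector space, such that:

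1. every isomorphism $M_1\to M_2$ is covered by exactly one diffeomorphism $F:P_1\to P_2$ with $F^*\omega_2=\omega_1$;
2. every diffeomorphism $F:P_1\to P_2$ with $F^*\omega_2=\omega_1$ covers an isomorphism.

As in [EIS], the orientation serves only to make the fibres connected. Our constructions commute with restriction to open sets, so they apply to local equivalence as well.

Every nondegenerate Levi form of a $(2,2)$-manifold is equivalent to one of the forms
$$H_\delta(z,z)=(|z_1|^2+\delta|z_2|^2,\ z_1\bar z_2+z_2\bar z_1),\qquad\delta\in\mathbb R .$$
It is *hyperbolic*, *elliptic* or *parabolic* according as $\delta>0$, $\delta<0$ or $\delta=0$.

### 1.2. Known results

The main theorem of [EIS] reduces everywhere hyperbolic and everywhere elliptic manifolds to parallelisms on 16-dimensional bundles. Schmalz and Slovák [SSl], using the theory in [CS], improved these parallelisms to Cartan connections. An explicit construction is in [SSp].

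Other reductions also assume some uniformity.

- Tanaka [Ta] assumes a constant symbol. This covers *strongly uniform* Levi-nondegenerate manifolds, whose Levi forms at all points are equivalent. In CR dimension one, a constant symbol yields a Cartan connection [Kr].
- Mizner and Garrity–Mizner [Mi, GM] treat certain generic Levi forms.
- The results for Levi-degenerate hypersurfaces in [IZ, PZ, SZ] assume constant Levi rank.
- Hong and Hwang [HH] allow a varying symbol under constant-rank assumptions, which hold at generic points.

For hypersurfaces in $\mathbb C^2$ with varying Levi rank, Kossovskiy and Zaitsev [KoZ] construct a connection along the Levi degeneracy set only.

Without uniformity, the best general result I know is that of Kim and Zaitsev [KZ]. They show that CR diffeomorphisms between two $\ell$-nondegenerate manifolds of finite type satisfy a complete system $j^{r+1}f=\Phi(j^rf)$ with $r=2(d+1)\ell$. This system is attached to a *pair* of manifolds. They note in §1.1 that no reduction to absolute parallelisms is known when the Levi rank varies.

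### 1.3. New results

**Theorem A.** *Fix $n,d,\ell\ge1$ and put $r=(d+1)\ell$. The class of all $(n,d)$-manifolds that are $\ell$-nondegenerate and of finite type at every point has a reduction to parallelisms. The space $P$ is a single principal bundle over $M$, the bundle $P^r$ of $r$-jets of CR charts. Its structure group depends only on $n,d,r$.*

*For the subclass with a fixed bound on the type, $\omega$ can be chosen to depend on a jet of bounded order of the CR structure, and to be real-analytic whenever $M$ is.*

This covers all Levi-nondegenerate manifolds of any codimension, with $r=d+1$. It also covers hypersurfaces such as $\operatorname{Im}w=\operatorname{Re}(z^2\bar z)$, whose Levi form changes rank and sign. The proof gives a complete system with half the value of $r$ in [KZ].

In the dimensions of [EIS] we obtain a sharp result.

**Theorem B.** *The class of all Levi-nondegenerate $(2,2)$-manifolds has a reduction to parallelisms with $\dim P=17$. No smaller dimension suffices for this class.*

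*The space $P$ carries an invariant function $\delta$, whose sign gives the type of the Levi form. If $M$ is hyperbolic or elliptic, sixteen components of $\omega$ restrict on $\{\delta=\pm1\}$ to a reduction with values in the automorphism algebra of the model quadric.*

So the two cases of [EIS] become level sets of one construction, which is smooth across parabolic points. Such points cannot always be perturbed away. For example, the manifold $\operatorname{Im}w=H_{\operatorname{Re}z_1}(z,z)$ has both elliptic and hyperbolic points near $0$.

Question 4 in [EIS, §5] asks whether Cartan connections exist for general strongly uniform manifolds. To state our answer, let $\mathcal Q_H=\{\operatorname{Im}w=H(z,z)\}$ be a nondegenerate quadric and let $E=\mathbb C^n\times\mathbb R^d=T_0\mathcal Q_H$. Let $I_H\subset GL(E)$ be the group of differentials at $0$ of its local automorphisms fixing $0$. An *$H$-frame* is a linear isomorphism $T_pM\to E$ that maps $T^c_pM$ complex-linearly onto $\mathbb C^n$ and carries the Levi form to $H$.

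A Cartan connection modelled on $\mathcal Q_H$ determines, through its soldering form, one $I_H$-orbit of isomorphisms $T_pM\to E$ at each $p$. We call it *compatible* if these are $H$-frames. This is the usual requirement that the connection be regular and induce the given CR structure, as in [CM, SSl]. Write $w=u+iv$.

**Theorem C.** *(a) The manifold $M_\star\subset\mathbb C^4\times\mathbb C^6$ given by*
$$v_1=|z_1|^2,\quad v_2+iv_3=\bar z_1z_2,\quad v_4+iv_5=\bar z_1z_3,\quad v_6=2\operatorname{Re}(\bar z_2z_4-\bar w_1z_3)$$
*is Levi-nondegenerate and homogeneous, hence strongly uniform. It has no compatible Cartan connection to which all its automorphisms lift.*

*(b) No rule assigns compatible Cartan connections to all germs of real-analytic, everywhere parabolic $(2,2)$-manifolds so that both of the following hold:*

- *isomorphisms lift to the connections;*
- *for germs $v=H_0(z,z)+F$ as in (5.1), the orbit of frames at $0$ is a Lipschitz function of some finite jet of $F$ near $F=0$.*

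The Lipschitz condition holds for any construction given by smooth formulas in finitely many derivatives. Part (a) needs no such condition. It answers the question of [EIS] negatively for compatible connections.

**Sources of the methods.** We use the Segre chains and reflection identities of Baouendi, Ebenfelt and Rothschild [BER1, BER2]. The order $(d+1)\ell$ comes from their work on jet determination. The new step is to extract from Segre chains a normalization of charts that is smooth in the CR structure. The pairs $(a,b)$ in Proposition 3.1 are analogues of local slices for additive group actions. Theorem B uses the Chern–Moser operator [CM] with an orthogonal normalization (compare [LS]).

## 2. Formal CR charts

Put $N=n+d$. Let $\hat C_p$ be the algebra of Taylor series at $p\in M$ of smooth complex functions. An element of $\hat C_p$ is *CR* if it is annihilated by the $(0,1)$ fields.

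Locally, choose complex functions $x_1,\dots,x_n$ and a frame $\bar L_i$ of $T^{0,1}$ with $\bar L_ix_j=\delta_{ij}$. By integrability the $\bar L_i$ commute. Complete $dx$ to a complex coframe by $d\phi$, where $\phi=(\phi_1,\dots,\phi_N)$, and set
$$Z_p=\sum_\alpha\frac{(x(p)-x)^\alpha}{\alpha!}\,\bar L^\alpha\phi-\phi(p).$$
Then $\bar L_iZ_p=0$ and $\hat C_p=\mathbb C[[Z_p,x-x(p)]]$. In these coordinates $\bar L_i=\partial/\partial x_i$, so the CR subalgebra is $\mathbb C[[Z_p]]$. The coefficients of $Z_p$ are smooth in $p$, and analytic if the data are.

A *chart* at $p$ is an $N$-tuple $Z=(z,w)$ of CR series vanishing at $p$ such that $dZ$ is an orientation-preserving isomorphism $T_pM\to E$. After a linear change depending smoothly on $p$, the $Z_p$ are charts.

Two charts at $p$ differ by a unique formal biholomorphism whose linear part preserves $E$ and its orientation. The $r$-jets of these biholomorphisms form a connected Lie group $G^r$. The $r$-jets of charts form a principal $G^r$-bundle $P^r\to M$, with $G^r$ acting on the left.

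We need the tautological form of these bundles. Let $Z_t=\sum c_\beta(t)(\xi-\xi(p_t))^\beta$ be a curve of charts with smooth coefficients, written in local real coordinates $\xi$. Its termwise derivative at $t=0$ is
$$\dot Z=\sum\dot c_\beta(0)(\xi-\xi(p_0))^\beta-d\xi(\dot p)\cdot\partial_\xi Z_0 .$$
This operation is independent of $\xi$, obeys the chain rule, and commutes with vector fields on $M$. All three facts can be checked on truncations, which are actual functions. Hence $\dot Z$ is CR, and
$$\dot Z=-Y\circ Z_0\tag{2.1}$$
for a unique formal holomorphic vector field $Y\in\mathbb C[[Z]]^N$. The following properties are immediate.

- **(T1)** $Y(0)=dZ_0(\dot p)$.
- **(T2)** The jet $j^rY$ depends only on $j^{r+1}Z_0$ and on the velocity of $j^rZ_t$ in $P^r$. It is linear and injective in this velocity.
- **(T3)** Replacing $Z_t$ by $\kappa_t\circ Z_t$ replaces $Y$ by $\tilde Y$, where $\tilde Y\circ\kappa_0=\kappa_0'Y-\dot\kappa$.

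By (T2), a natural section $P^r\to P^{r+1}$ will give a parallelism on $P^r$. The main work is to construct this section.

## 3. The algebraic normalization

Write $\zeta=(\chi,\tau)\in\mathbb C^n\times\mathbb C^d$. Let $\mathcal X$ be the set of all $Q\in\mathbb C[[z,\zeta]]^d$ with $Q=\tau+O(2)$, with no reality condition. Each chart $Z$ satisfies $w=Q_Z(z,\bar Z)$ for a unique $Q_Z\in\mathcal X$.

The formal manifold
$$\mathcal M_Q=\{w=Q(z,\zeta)\}\subset\mathbb C^N_Z\times\mathbb C^N_\zeta$$
has two fibrations, given by the two projections. We call $Z$ and $\zeta$ *incident* if $(Z,\zeta)\in\mathcal M_Q$. We call $Q$ *good* if it satisfies the next two conditions.

- **(FT)** The vector fields tangent to the two fibrations, with their iterated brackets, span the tangent space at $0$.
- **(ND)** The map $\zeta\mapsto(\partial_z^\alpha Q(0,\zeta))_{|\alpha|\le\ell}$ has rank $N$ at $0$, and the same holds with the two factors interchanged.

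Condition (ND) is intrinsic. In the coordinates $(z,\zeta)$, the $\partial_{z_i}$ span the fibres of the second projection. The components of $dw-Q_zdz=Q_\zeta d\zeta$ form a basis of the 1-forms annihilating both fibrations. Their iterated Lie derivatives along the $\partial_{z_i}$ are $\partial_z^\alpha Q_\zeta\,d\zeta$. So (ND) says that the Lie derivatives of order at most $\ell$ of these forms along either fibration span the conormal space of that fibration.

Thus (ND) may be tested in any coordinates on the two factors in which $\mathcal M_Q$ has such a graph form. This remains true over any field of characteristic zero. Moreover, $Q_Z$ is good exactly when $M$ is $\ell$-nondegenerate and of finite type at $p$.

Put $k=d+1$ and $r=k\ell$. Let $U$ be the group of pairs $h=(f,g)$ of formal maps of $\mathbb C^N$ equal to $\mathrm{id}+O(r+1)$. It acts on $\mathcal X$ by $\mathcal M_{hQ}=(f\times g)\mathcal M_Q$. By the formal implicit function theorem, each coefficient of $hQ$ is a polynomial in finitely many coefficients of $Q$.

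Let $V$ be the space of homogeneous polynomial maps $\mathbb C^N\to\mathbb C^N$ of degree $r+1$. Let $f_{r+1}\in V$ be the term of $f$ of that degree.

**Proposition 3.1.** *For every good $Q_0$ there are polynomial maps $a:\mathcal X\to\mathbb C$ and $b:\mathcal X\to V$ with $a(Q_0)\ne0$ such that*
$$a(hQ)=a(Q),\qquad b(hQ)=b(Q)+a(Q)f_{r+1}\tag{3.1}$$
*for all $Q\in\mathcal X$ and $h=(f,g)\in U$.*

The proof first parametrizes Segre chains in a $U$-invariant way. At the generic endpoint of a chain, the parameters give invariant coordinates to infinite order. We then carry these coordinates back along the chain.

*Proof.* **Step 0. Coefficient rings.** We use the following integral domains.

- $R$ is the polynomial ring in the coefficients of $Q$.
- $R_0$ is its localization at the $U$-invariant polynomials that are nonzero at $Q_0$.
- $\Lambda=R_0[[t_1,\dots,t_k]]$, where each $t_j$ is an $n$-tuple of variables fixed by $U$.
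- $\Lambda_0$ is the localization of $\Lambda$ at the invariant elements whose value at $Q_0$ is a nonzero element of $\mathbb C[[t]]$.

Evaluation at $Q_0$ maps $R_0$ to $\mathbb C$, and maps $\Lambda_0$ to the fraction field $K$ of $\mathbb C[[t]]$. An invariant fraction with invariant denominator has an invariant numerator. Therefore:

> **(U)** An invariant element of $R_0$ or $\Lambda_0$ that is nonzero at $Q_0$ is a unit.

For even $j$ put $X_j=Z$ and $h_j=f$. For odd $j$ put $X_j=\zeta$ and $h_j=g$. The rings $\mathcal O_j=\Lambda[[X_j]]$ are subrings of
$$\mathcal A=\Lambda[[Z,\zeta]]/(w-Q(z,\zeta)),$$
where $Q$ now has indeterminate coefficients. The group acts on all these rings by
$$(h^*\phi)(Q;t,Z,\zeta)=\phi(hQ;t,f(Z),g(\zeta)).$$
By *coordinates* of $\mathcal O_j$ or $\mathcal A$ we mean a tuple that, together with $t$, is a formal coordinate system over $R_0$.

We will use the following observation twice.

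> **(J)** Let $(y,\eta)$ be an $(n+d)$-tuple of series without constant term in $N$ variables $s$, where $h^*s=s+O(2)$. Suppose that for all $h$,
> $$h^*y\equiv y\bmod(\eta),\qquad h^*\eta\equiv\eta\bmod(\eta)^2.\tag{3.2}$$
> Then the Jacobian determinant of $(y,\eta)$ at $s=0$ is invariant.

Indeed, $h^*$ fixes the rows $d\eta(0)$ and changes the rows $dy(0)$ by linear combinations of them.

**Step 1. Moving out along a chain.** For $0\le j\le k$ we construct coordinates $\varphi_j=(y_j,\eta_j)$ of $\mathcal O_j$, involving only $t_1,\dots,t_j$, such that:

- (a) $\mathcal A=\mathcal O_{j+1}[[y_j]]$;
- (b) $h^*\varphi_j\equiv\varphi_j\bmod(\varphi_j)^{r+1-j\ell}$;
- (c) for $j\ge1$, the pair $(y_j,\eta_j)$ satisfies (3.2), and $\eta_j\equiv\eta_{j-1}\bmod(y_{j-1})$ in $\mathcal A$.

Take $\varphi_0=(z,w)$. Given $\varphi_j$ with $j<k$, put $m=r-j\ell\ge\ell$ and expand
$$\eta_j=\sum_\alpha\Theta_\alpha y_j^\alpha,\qquad\Theta_\alpha\in\mathcal O_{j+1}^d .$$
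Let $J=(\varphi_j)=(y_j,\Theta_0)\subset\mathcal A$. Applying $h^*$ and using (b) gives $\sum(h^*\Theta_\alpha-\Theta_\alpha)y_j^\alpha\in J^{m+1}$. Comparing coefficients of $y_j^\alpha$, we get
$$h^*\Theta_\alpha\equiv\Theta_\alpha\bmod(\Theta_0)^{m+1-|\alpha|},\qquad|\alpha|\le m.\tag{3.3}$$

At $Q=Q_0$, $t=0$, $X_{j+1}=0$, the differential of $\Theta_0$ has rank $d$, since both projections are submersions. By (ND), some $n$ components of the $\Theta_\alpha$ with $1\le|\alpha|\le\ell$ complete it to rank $N$. Call this $n$-tuple $\Theta_I$. Its constant term $c\in R_0^n$ is invariant by (3.3). Set
$$y_{j+1}=\Theta_I-c-t_{j+1},\qquad\eta_{j+1}=\Theta_0 .$$

Properties (b) and (c) follow from (3.3) and the definition of $\Theta_0$. By (J), applied at $t=0$, and by (U), the Jacobian determinant of $\varphi_{j+1}$ at the origin is a unit of $R_0$. So $\varphi_{j+1}$ is a coordinate system of $\mathcal O_{j+1}$.

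Now $(y_j,y_{j+1},\eta_{j+1})$ are coordinates of $\mathcal A$. By (c), so are $(y_j,\eta_j,y_{j+1})$. Since $\mathcal O_{j+2}=\mathcal O_j$, this proves (a) for $j+1$. Both systems generate the ideal $(\varphi_j,\varphi_{j+1})$.

Let $p_j(t)\in\Lambda^N$ be the solution of $\varphi_j=0$ with $p_j(0)=0$. The points $p_j$ and $p_{j+1}$ are incident. By (b), each ideal $(\varphi_j)=(X_j-p_j)$ is invariant. Hence
$$h^*p_j=h_j(p_j).\tag{3.4}$$

**Step 2. At $Q_0$, the map $p_k$ has generic rank $N$.** This is the finite type criterion of [BER1, BER2]. We include a proof because $Q_0$ need not be real.

Put $q_0=0$ and $x_0=0$. Let $q_j(x_1,\dots,x_j)$ be the point incident to $q_{j-1}$ whose first $n$ coordinates are $x_j$. Then $p_j(t)=q_j(x(t))$ for a triangular substitution $x(t)$. The substitution is invertible, because $\partial p_j/\partial t_j(0)$ has rank $n$. So it suffices to study the generic rank $\rho_j$ of $q_j$.

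Let $\Gamma_j$ be the map into $\mathcal M_{Q_0}$ with components $q_{j-1}$ and $q_j$. Its generic rank is $\rho_{j-1}+n$. Substituting $x_{j+1}=x_{j-1}$ turns $\Gamma_{j+1}$ into $\Gamma_j$, so $\rho_j\ge\rho_{j-1}$.

Suppose that $\rho_j=\rho_{j-1}$. Let $W$ be the column span of the Jacobian of $\Gamma_j$ over the fraction field of $\mathbb C[[x_1,\dots,x_j]]$. After the substitution, the Jacobian of $\Gamma_{j+1}$ has rank at most $\dim W$, and its column span contains $W$. So this span equals $W$.

The columns $\partial_{x_j}\Gamma_j$ and $\partial_{x_{j+1}}\Gamma_{j+1}$ span the tangent spaces of the two fibrations along $\Gamma_j$. Thus every field tangent to either fibration is $\Gamma_j$-related to a field with coefficients in the fraction field. This property passes to brackets. By (FT), $\dim W=N+n$, that is, $\rho_{j-1}=N$.

The ranks therefore increase strictly until they reach $N$. Since $\rho_1=n$, we have $\rho_{d+1}=N$.

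**Step 3. Invariant coordinates at the endpoint.** Extend scalars in $\mathcal O_j=\Lambda[[\varphi_j]]$ and in $\mathcal A$, setting
$$\hat{\mathcal O}_j=\Lambda_0[[\varphi_j]],\qquad\hat{\mathcal A}_j=\Lambda_0[[\varphi_j,y_{j+1}]]=\Lambda_0[[y_j,\varphi_{j+1}]].$$
The ideals generated by these variables are invariant, so the action of $U$ extends. The inclusions of $\hat{\mathcal O}_j$ and $\hat{\mathcal O}_{j+1}$ in $\hat{\mathcal A}_j$ are equivariant. Coordinates of these rings are understood over $\Lambda_0$.

By Step 2, there is a constant $kn\times N$ matrix $T$ such that $\det(\partial_tp_k\cdot T)$ is nonzero at $Q_0$. Let $s$ be $N$ new variables fixed by $U$, and define
$$\iota:\mathcal O_k\to\Lambda[[s]],\qquad\phi(t,X_k)\mapsto\phi(t,p_k(t+Ts)).$$
This map is $\Lambda$-linear, and it is equivariant by (3.4).

The tuple $\iota(\varphi_k)$ vanishes at $s=0$. Its Jacobian determinant there is nonzero at $Q_0$, and is invariant by (c) and (J). By (U) it is a unit of $\Lambda_0$. So $\iota$ extends to an equivariant isomorphism $\hat{\mathcal O}_k\to\Lambda_0[[s]]$. Thus $\iota^{-1}(s)$ is a system of *invariant* coordinates of $\hat{\mathcal O}_k$.

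**Step 4. Returning to the origin.** Let $j<k$, and let $\psi$ be invariant coordinates of $\hat{\mathcal O}_{j+1}$. We construct invariant coordinates of $\hat{\mathcal O}_j$.

Modulo the invariant ideal $(\eta_{j+1})$, the variables $y_{j+1}$ are invariant. So the $N\times n$ matrix $\partial\psi/\partial y_{j+1}(0)$ is invariant. It has rank $n$ at $Q_0$. By (U), we may reorder $\psi=(\psi',\psi'')$ so that $\det\partial\psi'/\partial y_{j+1}(0)$ is a unit.

Since $\eta_{j+1}\in(\varphi_j)$, it follows that $\hat{\mathcal A}_j=\hat{\mathcal O}_j[[\psi']]$. Expand
$$\psi''=\sum_\alpha\Xi_\alpha(\psi')^\alpha,\qquad\Xi_\alpha\in\hat{\mathcal O}_j^d.\tag{3.5}$$
By uniqueness of the expansion, every $\Xi_\alpha$ is invariant.

Evaluated at $Q_0$, (3.5) is an equation of $\mathcal M_{Q_0}$ at the point with components $p_j(t)$ and $p_{j+1}(t)$, over the field $K$. Condition (ND) holds at this point: in the original coordinates, a suitable minor is an element of $\mathbb C[[t]]$ that is nonzero at $t=0$. Since (ND) is intrinsic, some $N$ components of the $\Xi_\alpha$ have a Jacobian determinant with respect to $\varphi_j$, at $\varphi_j=0$, that is nonzero at $Q_0$.

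Because $j<k$, (b) gives $h^*\varphi_j\equiv\varphi_j\bmod(\varphi_j)^2$. So this determinant is invariant, and hence a unit. Subtracting from these $N$ components their constant terms, which are invariant, gives invariant coordinates of $\hat{\mathcal O}_j$.

**Step 5. Conclusion.** By descending induction, $\hat{\mathcal O}_0=\Lambda_0[[Z]]$ has invariant coordinates $\psi=\psi_1+\psi_2+\cdots$, where $\psi_m$ is homogeneous of degree $m$. Compare degrees $1$ and $r+1$ in $\psi(hQ;t,f(Z))=\psi(Q;t,Z)$. This gives
$$\psi_1(hQ)=\psi_1(Q),\qquad\psi_{r+1}(hQ)+\psi_1f_{r+1}=\psi_{r+1}(Q).$$
So $S_0=-\psi_1^{-1}\psi_{r+1}\in V\otimes\Lambda_0$ satisfies $S_0(hQ)=S_0(Q)+f_{r+1}$.

Write $S_0=b(t)/a(t)$ with $b(t)\in V\otimes\Lambda$, and with $a(t)\in\Lambda$ invariant and nonzero at $Q_0$. Then $(a(t),b(t))$ satisfies (3.1), and so does the pair of coefficients of each monomial in $t$. Choose a monomial whose coefficient in $a(t)$ is nonzero at $Q_0$. Clearing the invariant denominators coming from $R_0$ gives the required polynomials. ∎

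**Corollary 3.2.** *There is a $V$-valued function $S$ on the set of good $Q$ that is locally a smooth function of finitely many coefficients and satisfies*
$$S(hQ)=S(Q)+f_{r+1}.\tag{3.6}$$
*On the subset where brackets of length at most $\nu$ suffice in (FT), there is such a function that is real-analytic in a fixed finite set of coefficients.*

*Proof.* The polynomial pairs satisfying (3.1) form a vector space of at most countable dimension. Let $(a_i,b_i)_{i\ge1}$ span it. By Proposition 3.1, the $a_i$ have no common good zero. Choose a smooth function $\theta\ge0$ with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$. Put
$$\theta_i=\theta\Big(i\sum_{j<i}|a_j|^2\Big),\qquad S=\frac{\sum_i\theta_i\bar a_ib_i}{\sum_i\theta_i|a_i|^2}.$$
If $a_m$ is the first $a_i$ that is nonzero at $Q$, then $\theta_m(Q)=1$, so the denominator is positive. Where $|a_m|^2>c>0$, all $\theta_i$ with $i>\max(m,1/c)$ vanish. Thus the sums are locally finite. Equation (3.6) follows from (3.1).

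For fixed $\nu$, the subset in question is a finite union of sets $\{\Delta\ne0\}$, where $\Delta\in R$ is a product of minors. Every residue field of $R[1/\Delta]$ at a maximal ideal has at most countable dimension over $\mathbb C$, and therefore equals $\mathbb C$. (This is Lang's Nullstellensatz [La].) The $a_i$ have no common zero on $\{\Delta\ne0\}$, so they generate the unit ideal of $R[1/\Delta]$. Finitely many of them already do so. Use these finitely many pairs in the formula for $S$, with all $\theta_i=1$. ∎

## 4. Proof of Theorem A

Fix $S$ once and for all. It does not depend on $M$. For $e\in P^r$, choose a chart $Z$ with $j^rZ=e$, and define
$$\sigma(e)=j^{r+1}\big(Z-S(Q_Z)\circ Z\big)\in P^{r+1}.$$
Any other choice is $f\circ Z$ with $f=\mathrm{id}+O(r+1)$, and $Q_{f\circ Z}=(f,\bar f)Q_Z$. By (3.6), it gives the same $\sigma(e)$. Thus $\sigma$ is a section of $P^{r+1}\to P^r$ that commutes with isomorphisms. It is smooth, as one sees by taking $Z$ to be a polynomial map composed with $Z_p$. The second part of Corollary 3.2 gives the assertions about bounded order and analyticity.

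**The parallelism.** The space
$$\mathfrak c=\{(z,w)\mapsto(0,bz+iBw):\ b\text{ complex},\ B\text{ real}\}$$
is a complement in $\mathfrak{gl}(N,\mathbb C)$ to the stabilizer of $E$. Given a tangent vector at $e$, form $j^rY$ by (T2), using the jet $\sigma(e)$. Delete the $\mathfrak c$-component of its linear part. This defines a 1-form $\omega$ on $P^r$ with values in $E\oplus\operatorname{Lie}G^r$.

By (T1), the $E$-component of $\omega$ is $dZ\circ d\pi$. By (T3), $\omega$ takes the fundamental vector field of $A\in\operatorname{Lie}G^r$ to $-A$. Hence $\omega$ is a parallelism. It is preserved by the natural lift of every isomorphism.

**Maps preserving $\omega$ cover isomorphisms.** Suppose that $F^*\omega_2=\omega_1$. The vertical distribution is the kernel of the $E$-component, and the fibres are connected. So $F$ covers a diffeomorphism $\phi$. Equality of the $E$-components gives $dZ_2\circ d\phi=dZ_1$, for charts representing $e$ and $F(e)$. Hence $\phi$ is an isomorphism.

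**Lifts are unique.** Let $F$ preserve $\omega$ and cover the identity. Write $F(e)=\kappa(e)e$. The linear part of $\kappa$ is the identity, by (T1). Since $F$ preserves the fundamental vector fields and $G^r$ is connected, $\kappa(ge)=g\kappa(e)g^{-1}$.

Suppose that $m\in[2,r]$ is the least degree above one for which the homogeneous term $\kappa_m$ is not identically zero. By (T3),
$$\tilde Y-Y=\kappa_m'\cdot Y(0)+O(m).$$
Here $Y(0)$ is an arbitrary vector of $E$, and $E$ spans $\mathbb C^N$ over $\mathbb C$. If $m\ge3$, preservation of $\omega$ gives $\kappa_m=0$.

If $m=2$, it gives $\kappa_2'\cdot Y(0)\in\mathfrak c$, so the $z$-component of $\kappa_2$ vanishes at every point of $P^r$. Conjugating by $g(z,w)=(z+aw,w)$, with $a$ arbitrary, shows that the $w$-component vanishes too. Both cases are contradictions, so $F=\mathrm{id}$. ∎

**Remark.** For an isomorphism $\phi$, the point $\phi_*e$ depends only on $e$ and $j^r\phi$. The identity $\sigma_2(\phi_*e)\circ j^{r+1}\phi=\sigma_1(e)$, taken along a local section $e$, therefore expresses $j^{r+1}\phi$ smoothly in terms of $j^r\phi$. This is a complete system with $r=(d+1)\ell$.

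## 5. Proof of Theorem B

### 5.1. The Chern–Moser operator

In this subsection $n$ and $d$ are arbitrary. The Hermitian form $H$ is nondegenerate and complex-linear in its first argument.

Give $z,\bar z$ weight 1 and $w,u$ weight 2. Let $W_j$ be the real vector space of holomorphic polynomial fields $Y=(f,g)$ with $f$ of weight $j+1$ and $g$ of weight $j+2$. Put
$$L_HY=\big(\operatorname{Im}g-2\operatorname{Re}H(f,z)\big)\big|_{w=u+iH(z,z)},\qquad\mathfrak g_j=\ker L_H|_{W_j}.$$
Then $\bigoplus\mathfrak g_j$ is the automorphism algebra of $\mathcal Q_H$.

A chart is *prepared* if the equation of $M$ in it has the form
$$v=H(z,z)+F,\qquad F=F_3+F_4+\cdots,\tag{5.1}$$
where $F_m(z,\bar z,u)$ has weight $m$. Every chart becomes prepared after a substitution $w\mapsto w-q(z)$ with $q$ quadratic. A chart induces a *graded frame*, that is, a pair of isomorphisms $T_p^c\to\mathbb C^n$ and $T_p/T_p^c\to\mathbb R^d$.

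The following standard facts are checked by substitution.

**(W1)** Two prepared charts with the same graded frame differ by $\cdots\circ(\mathrm{id}+Y_2)\circ(\mathrm{id}+Y_1)$, with unique $Y_j\in W_j$. Composition with $\mathrm{id}+Y_j$ adds $L_HY_j$ to $F_{j+2}$ and does not change lower terms.

**(W2)** We have $\mathfrak g_{-1}=\{(\beta,2iH(z,\beta)):\beta\in\mathbb C^n\}$ and $\mathfrak g_{-2}=\{0\}\times\mathbb R^d=[\mathfrak g_{-1},\mathfrak g_{-1}]$. These fields span $\mathbb C^N$ over $\mathbb C$ at every point. Hence a holomorphic tensor field that is invariant under $\mathfrak g_{-1}$ and vanishes at $0$ is zero.

**(W3)** For a complex $n\times d$ matrix $a$ and a quadratic map $f$, put $Y_{a,f}=(aw+f(z),\,2iH(z,a\bar w))\in W_1$. Then
$$L_HY_{a,f}=2\operatorname{Re}\big[\,2iH(z,aH(z,z))-H(f(z),z)\,\big].\tag{5.2}$$
The space $\mathfrak g_1$ consists of the $Y_{a,f}$ for which the expression in square brackets vanishes. Indeed, the terms of types $z^3$ and $zu$ in $L_HY=0$ force the stated form of the second component.

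### 5.2. The family of models

Let $A_\delta=\mathbb R[\varepsilon]/(\varepsilon^2-\delta)$. Identify $\mathbb C^2$ with $A_\delta^{\mathbb C}=A_\delta\otimes\mathbb C$ by $z=z_1+\varepsilon z_2$. Then $H_\delta(z,z')=z\bar z'$. Write $L_\delta=L_{H_\delta}$ and $H'=\partial_\delta H_\delta=(|z_2|^2,0)$.

Let $\mathfrak s_\delta$ be the 16-dimensional space of fields
$$f=\beta+\gamma z+aw+2i\bar az^2+\rho zw,\qquad g=\nu+2i\bar\beta z+(\gamma+\bar\gamma)w+2i\bar azw+\rho w^2,\tag{5.3}$$
with $\beta,\gamma,a\in A_\delta^{\mathbb C}$ and $\nu,\rho\in A_\delta$. With scalar variables and parameters, (5.3) is the classical list of infinitesimal automorphisms of $v=|z|^2$ in $\mathbb C^2$ [CM].

Put $D=z_2\partial_{z_2}+w_2\partial_{w_2}$ and $\mathfrak e_\delta=\mathfrak s_\delta\oplus\mathbb RD$. The parameters identify $\mathfrak e_\delta$ with $\mathbb R^{17}$, smoothly in $\delta$.

The automorphisms of the individual quadrics are known [Be, ES]. We give a proof that is uniform in $\delta$.

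**Lemma 5.1.**

1. *The linear equivalences from $H_\delta$ to $H_{\delta'}$ are the maps $(z,w)\mapsto(c\,\phi(z),\,c\bar c\,\phi(w))$. Here $c\in A_{\delta'}^{\mathbb C}$ is invertible, $\phi=\operatorname{diag}(1,\lambda)$ with $\lambda\in\mathbb R\setminus\{0\}$, and $\delta=\lambda^2\delta'$. Orientation is preserved exactly when $\lambda>0$.*
2. *The automorphism algebra of $\mathcal Q_{H_\delta}$ is $\mathfrak s_\delta$ for $\delta\ne0$ and $\mathfrak e_\delta$ for $\delta=0$.*
3. *If $Y\in W_0$ and $L_\delta Y\in\mathbb RH'$, then $Y\in\mathfrak e_\delta$.*
4. *The line $\{H_\delta\}$ is transversal to the orbits of $GL(2,\mathbb C)\times GL(2,\mathbb R)$ in the 8-dimensional space of Hermitian forms.*

*Proof.* (1) Suppose that $Cz\cdot\overline{Cz'}=B(z\bar z')$, and put $c=C1$. Taking $z'=1$ gives $\bar c\,Cz=Bz$, so $c$ is invertible. The real map $\phi=(c\bar c)^{-1}B$ satisfies $C=c\phi$ and is an algebra isomorphism $A_\delta\to A_{\delta'}$. Squaring $\phi(\varepsilon)$ shows that $\phi(\varepsilon)=\lambda\varepsilon$ with $\delta=\lambda^2\delta'$. The converse is clear. Finally, $\det B=\lambda|\det c|^2$, where $c$ acts by multiplication.

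(2) Negative weights are covered by (W2). In weight 0, $L_\delta Y=0$ forces $Y=(Cz,Bw)$ with $B$ real, so (1) applies.

In weight 1, (5.2) gives $2iz\cdot\bar a(z\bar z)=f(z)\bar z$. Treat $z$ and $\bar z$ as independent and put $z=1$. This shows that $a$ is multiplication by an element of $A_\delta^{\mathbb C}$. Then $f=2i\bar az^2$.

Regard multiplication by $\varepsilon$ as a constant endomorphism field on $\mathbb C^4$. We claim that $\mathcal L_Y\varepsilon=0$ for $Y\in\mathfrak g_j$, $j\ge1$. We have just proved this for $j=1$. For $j\ge2$ and $T\in\mathfrak g_{-1}$, we have $\mathcal L_T\varepsilon=0$, so induction gives
$$\mathcal L_T\mathcal L_Y\varepsilon=\mathcal L_{[T,Y]}\varepsilon=0.$$
Also $\mathcal L_Y\varepsilon$ vanishes at $0$, because $Y'(0)=0$. The claim follows from (W2).

Thus the differential of $Y$ is $A_\delta^{\mathbb C}$-linear. By symmetry, its higher derivatives are $A_\delta^{\mathbb C}$-multilinear. By Taylor's formula, $Y=Y^{(0)}+\varepsilon Y^{(1)}$, where the $Y^{(i)}$ are polynomials in $z,w\in A_\delta^{\mathbb C}$ with complex coefficients. Restricting $L_\delta Y=0$ to scalar $z,u$ shows that both $Y^{(i)}$ are tangent to $v=|z|^2$ in $\mathbb C^2$. Hence $Y\in\mathfrak s_\delta$.

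(3) We have $L_\delta D=-2\delta H'$. With (2), this settles $\delta\ne0$. For $\delta=0$, the first component of $L_0Y$ contains no $|z_2|^2$ term. So $H'\notin L_0W_0$, and (2) applies.

(4) By (1), the orbit of $H_\delta$ has dimension $12-4=8$ if $\delta\ne0$, and $12-5=7$ if $\delta=0$. In the second case its tangent space lies in $L_0W_0$, which does not contain $H'$. ∎

The key consequence is that only $\mathfrak g_0$ jumps in dimension at $\delta=0$. Letting $\delta$ vary compensates for this jump.

### 5.3. The space $P$

Let $P_{\rm gr}$ be the set of oriented graded frames in which the Levi form equals some $H_\delta$. By Lemma 5.1(4), it is an 11-dimensional manifold and $P_{\rm gr}\to M$ is a submersion. By Lemma 5.1(1), both orientations occur among frames giving $H_\delta$, so this map is surjective. Its fibres are diffeomorphic to $(A_\delta^{\mathbb C})^\times\times\mathbb R_{>0}$, and so are connected. The function $\delta$ on $P_{\rm gr}$ is smooth.

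Fix inner products on the spaces $W_j$ and on the spaces of real $\mathbb R^2$-valued polynomials of each weight. Call a prepared chart *normal* if its graded frame lies in $P_{\rm gr}$ and
$$F_{j+2}\perp L_\delta W_j\qquad\text{for all }j\ge1.$$
Let $P$ be the set of all normal charts.

Locally on $P_{\rm gr}$, choose a smooth family of prepared charts and apply (W1). The $j$th condition determines the component of $Y_j$ orthogonal to $\mathfrak g_j$ in terms of $Y_1,\dots,Y_{j-1}$. It leaves the component in $\mathfrak g_j$ free.

By Lemma 5.1(2), for every $\delta$ we have $\dim\mathfrak g_1=4$, $\dim\mathfrak g_2=2$, and $\mathfrak g_j=0$ for $j\ge3$. So $L_\delta|_{W_j}$ has constant rank for each $j\ge1$, and the solutions depend smoothly on all parameters. The free parameters can be read off smoothly from the 4-jet of the chart.

Thus $P\to P_{\rm gr}$ is a smooth bundle with fibre $\mathbb R^6$, and $P$ embeds in $P^4$. It has dimension 17, and its fibres over $M$ are connected. All Taylor coefficients of the charts are smooth functions on $P$.

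### 5.4. The parallelism

A tangent vector to $P$ gives a formal field $Y=\sum_{j\ge-2}Y_j$, $Y_j\in W_j$, by (2.1). Define $\omega$ on this vector to be the orthogonal projection of $Y$, weight by weight, onto $\mathfrak e_\delta\cong\mathbb R^{17}$.

If the vector is nonzero, then $Y\ne0$ by (T2). Let $Y_j$ be its lowest nonzero term. Differentiating (5.1) along a curve with this velocity gives
$$L_\delta Y_j+(\text{terms of weight}>j+2)=-\dot\delta H'-\dot F_3-\dot F_4-\cdots.\tag{5.4}$$
There are three cases.

- If $j<0$, then $L_\delta Y_j=0$.
- If $j=0$, then $L_\delta Y_0=-\dot\delta H'$, and Lemma 5.1(3) applies.
- If $j>0$, then $\dot\delta=0$. Differentiating the normality condition gives $\dot F_{j+2}\perp L_\delta W_j$. Together with $L_\delta Y_j=-\dot F_{j+2}$, this gives $L_\delta Y_j=0$.

In every case $Y_j\in\mathfrak e_\delta$, so it survives the projection. Hence $\omega$ is injective on each tangent space, and by dimension it is a parallelism. Isomorphisms clearly lift and preserve it.

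The weight $-2$ component of $\omega$ is $dw\circ d\pi$. On its kernel, the parameter $\beta$ of the weight $-1$ component is $dz\circ d\pi$. These components determine the vertical distribution and the graded frame. As in §4, a diffeomorphism preserving $\omega$ therefore covers an isomorphism.

Suppose such a diffeomorphism covers the identity. Then it preserves graded frames, so it has the form $Z\mapsto\kappa\circ Z$ with $\kappa=\mathrm{id}+\kappa_j+\cdots$. Take $j\ge1$ to be the least weight for which $\kappa_j:P\to W_j$ is not identically zero. Both charts are normal, so $\kappa_j\in\mathfrak g_j$ by (W1). For a tangent vector with $Y_{-2}=0$, (T3) gives
$$\tilde Y-Y=[Y_{-1},\kappa_j]+(\text{fields of weight}\ge j).$$
The bracket lies in $\mathfrak g_{j-1}\subset\mathfrak e_\delta$, so preservation of $\omega$ forces it to vanish. Since $Y_{-1}\in\mathfrak g_{-1}$ is arbitrary, (W2) gives $\kappa_j=0$, a contradiction. So lifts are unique, and $(P,\omega)$ is a reduction.

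Now let $M$ be hyperbolic or elliptic. By Lemma 5.1(1), $\{\delta=\pm1\}$ is a hypersurface of $P$ that submerses onto $M$ with connected fibres. Along it $\dot\delta=0$, so (5.4) puts the lowest term of $Y$ in $\mathfrak s_{\pm1}$. The preceding arguments then apply to the $\mathfrak s_{\pm1}$-component of $\omega$.

### 5.5. Sharpness

Consider the tangent bundle $M=TS^3\subset T\mathbb C^2=\mathbb C^4$. Differentiating $v_1=|z_1|^2$ gives $v_2=z_1\bar z_2+z_2\bar z_1$, so $M$ is locally equivalent to $\mathcal Q_{H_0}$.

It has an effective 17-dimensional group of automorphisms, generated by:

- the differentials of CR automorphisms of $S^3$ (8 dimensions);
- the fibre translations by infinitesimal CR automorphisms of $S^3$ (8 dimensions);
- the positive fibre dilations (1 dimension).

By Kobayashi's theorem [Ko, Theorem I.3.2], the automorphisms of a parallelism on a connected manifold $P$ form a Lie transformation group of dimension at most $\dim P$. Any reduction identifies this group with the automorphism group of $M$. Hence $\dim P\ge17$. ∎

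## 6. Proof of Theorem C

Consider a germ (5.1), so that $T_0M=E$. An $H$-frame at $0$ has the form $(z,u)\mapsto(Cz+au,Bu)$, where $(C,B)$ preserves $H$ and therefore belongs to $I_H$. So each $I_H$-orbit of $H$-frames contains a frame
$$e_\alpha(z,u)=(z+\alpha u,u).$$

If $e_a\in I_H$, apply (W1) and (W3) to the Taylor series of the corresponding automorphism of $\mathcal Q_H$. This gives
$$2iH(z,aH(z,z))=H(f(z),z)\quad\text{for some quadratic map }f.\tag{6.1}$$
Conversely, if (6.1) holds, the flow of $Y_{a,f}$ shows that $e_a\in I_H$.

### Part (a)

The Levi form of $M_\star$ at $0$ has components
$$|z_1|^2,\quad\operatorname{Re}\bar z_1z_2,\quad\operatorname{Im}\bar z_1z_2,\quad\operatorname{Re}\bar z_1z_3,\quad\operatorname{Im}\bar z_1z_3,\quad2\operatorname{Re}\bar z_2z_4 .$$
Call them $H^1,\dots,H^6$. They are linearly independent and have no common kernel.

To see homogeneity, translate $z_2,z_3,z_4$ by complex constants, or $w$ by a real constant. The last five real equations change by real parts of holomorphic affine functions of $(z,w_1)$. These can be absorbed into $w_2,\dots,w_6$. The substitution
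$$z_1\mapsto z_1+b,\qquad w_1\mapsto w_1+2i\bar bz_1+i|b|^2$$
preserves the first equation. Besides terms of the kind just described, it adds a real linear combination of $v_4,v_5$ to the last equation. This can be absorbed into $w_6$. The resulting affine automorphisms act transitively.

The linear map
$$\Phi:\quad z_3\mapsto z_3+z_2,\quad z_4\mapsto z_4+w_1,\quad w_4\mapsto w_4+w_2,\quad w_5\mapsto w_5+w_3,$$
which fixes the other coordinates, preserves $M_\star$. For the last equation this holds because $\bar z_2w_1-\bar w_1z_2$ is imaginary. Write $\Phi=(Cz+aw,Bw)$. Then $a_{41}=1$ and $(C,B)\in I_H$.

Suppose that $\Phi$ lifts to a compatible Cartan connection. It then preserves an orbit $I_He_\alpha$ at $0$. Hence
$$(C,B)^{-1}\,e_\alpha\,d\Phi\,e_\alpha^{-1}=e_{a'}\in I_H,\qquad a'=C^{-1}(a+\alpha B)-\alpha .$$
The fourth row of $C^{-1}$ and the first column of $B$ are those of identity matrices. So $a'_{41}=1$.

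The sixth component of (6.1) for $a'$ is
$$2i\Big(z_2\sum_j\overline{a'_{4j}}\,H^j+z_4\sum_j\overline{a'_{2j}}\,H^j\Big)=f_2\bar z_4+f_4\bar z_2 .$$
The coefficient of $z_1z_2\bar z_1$ gives $a'_{41}=0$, a contradiction. ∎

### Part (b)

Let $H=H_0$. By Lemma 5.1, the solutions $a$ of (6.1) form the space
$$A_0^{\mathbb C}=\left\{\begin{pmatrix}x&0\\y&x\end{pmatrix}:x,y\in\mathbb C\right\}.$$
So the orbits of $H$-frames at $0$ form the vector space $\operatorname{Mat}_2(\mathbb C)/A_0^{\mathbb C}$, with coordinates $\alpha_{12}$ and $\mu(\alpha)=\alpha_{22}-\alpha_{11}$. The Lipschitz condition refers to this space.

Suppose that a rule as in (b) exists. It assigns a class $\alpha(M)$ to each parabolic germ (5.1). Since isomorphisms lift,
$$\alpha\big((C,B)M\big)=C\alpha(M)B^{-1},\qquad\alpha\big((\mathrm{id}+Y_{a,f})M\big)=\alpha(M)-a,\tag{6.2}$$
whenever $(C,B)$ preserves $H$ and the orientation.

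*The class $\alpha(M)$ depends only on $F_3$.* The dilation $(\lambda^{-1}z,\lambda^{-2}w)$ multiplies $F_m$ by $\lambda^{m-2}$ and $\alpha$ by $\lambda$. If $M$ and $M'$ have the same $F_3$, the Lipschitz condition gives $\lambda|\alpha(M)-\alpha(M')|=O(\lambda^2)$ as $\lambda\to0$. Hence $\alpha(M)=\alpha(M')$.

Now let $M$ be given by
$$v=H_0(z,z)+2\operatorname{Re}G,\qquad G=(q,0),\qquad q=z_1^2\bar z_2+2z_1z_2\bar z_1 .$$
With $x_j=\operatorname{Re}z_j$, its Levi form has the matrices
$$\begin{pmatrix}1+4x_2&4x_1\\4x_1&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Subtracting $4x_1$ times the second from the first shows that $M$ is parabolic at every point near $0$.

For $c\in\mathbb C$, put $b=c+\bar c$, $m=2c+\bar c$, and
$$C=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\b&1\end{pmatrix}.$$
The pair $(C,B)$ preserves $H_0$. It replaces $G$ by $G_c=BG(C^{-1}z)$, and
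$$G_c-G=\big(-mz_1^2\bar z_1,\ \ bq-bmz_1^2\bar z_1\big).$$
Take
$$a=\operatorname{diag}\big(0,\tfrac i2(2c+3\bar c)\big),\qquad f=(mz_1^2,\ cz_1z_2+bmz_1^2).$$
Then $2i\bar a_{22}=b+m$, and substitution gives
$$2iH_0(z,aH_0(z,z))-H_0(f(z),z)=G_c-G .$$

By (W1) and (5.2), the germs $(C,B)M$ and $(\mathrm{id}+Y_{a,f})M$ have the same $F_3$. So they have the same class. By (6.2), with $\alpha=\alpha(M)$,
$$\mu(C\alpha B^{-1})=\mu(\alpha)-a_{22}.$$
Matrix multiplication gives $\mu(C\alpha B^{-1})=\mu(\alpha)+m\alpha_{12}$. Therefore
$$(2c+\bar c)\,\alpha_{12}=-\tfrac i2(2c+3\bar c)\qquad\text{for all }c\in\mathbb C .$$
The coefficient of $c$ gives $\alpha_{12}=-i/2$, while the coefficient of $\bar c$ gives $\alpha_{12}=-3i/2$. This contradiction completes the proof. ∎
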